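\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,xcolor,parskip,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathop{\rm E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}

\title{Tolerant Testing of Support Size and Uniformity\\ in the Huge Object Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Huge Object model, an algorithm draws samples from a distribution over $\{0,1\}^n$ and pays for every bit that it reads. We determine the cost of estimating the distance of such a distribution from being supported on $m$ strings. For every sufficiently small fixed additive error, the answer is $\Theta(m\log^2 m)$ queries and $\Theta(m\log m)$ samples. The same bounds hold for being uniform over $m$ strings, and the upper bounds hold for every label-invariant property of distributions with support size at most $m$.

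The lower bounds apply to adaptive algorithms with two-sided error, and to tolerant tests with arbitrarily small positive tolerance. The best previous lower bound was $\Omega(m/\log m)$, inherited from the standard sampling model. In particular, tolerant support testing is strictly harder than one-sided support testing, which reverses their order in the standard model. The proof combines a new point-line system with an information complexity argument.
\end{abstract}

\section{Introduction}

A distribution test receives independent samples and has to tell distributions that have a property from those that are far from it. A \emph{tolerant} test \cite{PRR06} must also accept distributions that are close to the property. Up to a binary search, this is the task of estimating the distance. For properties that do not depend on the names of the elements, a central result of Valiant and Valiant \cite{VV} settles its cost. Over a domain of size $O(m)$, such distances can be estimated from $O(m/\log m)$ samples, and this is optimal for support size and for uniformity. See \cite{FH26,W26} for recent work on support size.

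The Huge Object model of Goldreich and Ron \cite{GR23} covers samples that are too long to be read. Adar, Fischer and Levi \cite{AFL24} studied support size in this model. For a fixed proximity parameter, they showed that one-sided testing takes $\Theta(m\log m)$ queries, and observed that two-sided testing takes between $\Omega(m/\log m)$ and $O(m)$ queries. They asked whether two-sided tests must also pay for the size of the objects, and whether more queries per sample can save samples. The known lower bounds for uniformity \cite{GR23,CSY25} likewise come from the standard model.

Chakraborty et al.\ \cite{CFGLMS25} showed that every testable index-invariant property in this model admits distance estimation, at a doubly exponential cost. For dense graphs, Carenini and Seth \cite{CS26} recently obtained a polynomial conversion. Such general conversions do not give the complexity of a specific property. Here we find it for the most basic ones, and obtain the Huge Object counterpart of the Valiant--Valiant bound.

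\subsection{Definition of the model}

The input is a distribution $P$ over $\{0,1\}^n$. An algorithm may draw independent samples from $P$, and may query any bit of any sample that it has drawn. It is \emph{non-adaptive} if its queries do not depend on earlier answers.

\begin{definition}[Distances]
For strings, $d(x,y)$ is the normalized Hamming distance. For distributions, $d(P,Q)$ is the earth mover's distance, the minimum of $\E[d(x,y)]$ over all couplings of $x\sim P$ and $y\sim Q$. A \emph{property} $\mathcal P$ is a non-empty compact set of distributions, and $d(P,\mathcal P)=\min_{Q\in\mathcal P}d(P,Q)$.
\end{definition}

\begin{definition}[Tolerant test]
An \emph{$(\eps_1,\eps_2)$-test} for $\mathcal P$ accepts with probability at least $\frac23$ if $d(P,\mathcal P)\le\eps_1$, and rejects with probability at least $\frac23$ if $d(P,\mathcal P)>\eps_2$.
\end{definition}

A property is \emph{label-invariant} if it is closed under all permutations of $\{0,1\}^n$. We write $\mathcal S_m$ for the distributions with support size at most $m$, and $\mathcal U_m$ for those that are uniform over exactly $m$ strings.

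\subsection{Summary of our results}

\begin{theorem}\label{th:lower}
There is an absolute constant $c_0>0$ for which the following holds. Let $m$ be sufficiently large, $0<\eps\le\frac15$, $n\ge m^3/\eps$, and $\mathcal U_m\subseteq\mathcal P\subseteq\mathcal S_m$. Every $(\eps,(1+c_0)\eps)$-test for $\mathcal P$, even an adaptive one, makes at least $c_0m\log^2m$ queries. It also takes at least $c_0m\log m$ samples, regardless of its number of queries.
\end{theorem}

\begin{theorem}\label{th:upper}
For every $m\ge2$, $0<\eps<\frac12$ and label-invariant $\mathcal P\subseteq\mathcal S_m$, there is a non-adaptive algorithm that estimates $d(P,\mathcal P)$ within $\pm\eps$ with probability at least $\frac23$. It takes $O(\eps^{-4}m\log(m/\eps))$ samples and makes $O(\eps^{-2}\log(m/\eps))$ queries in each.
\end{theorem}

\paragraph{Table of results}
The table lists the bounds for $\mathcal S_m$ with fixed proximity parameters. The new ones are colored. The tolerant bound in the standard model refers to a domain of size $O(m)$.

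\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Task & Standard model (samples) & Huge Object model\\ \hline
Two-sided & $\Theta(m/\log m)$ \cite{VV,FH26} & $\Omega(m/\log m)$, $O(m)$ queries \cite{GR23,AFL24}\\ \hline
One-sided & $\Theta(m)$ & $\Theta(m\log m)$ queries \cite{AFL24}\\ \hline
Tolerant & $\Theta(m/\log m)$ \cite{VV} & {\color{purple}$\Theta(m\log^2m)$ queries, $\Theta(m\log m)$ samples}\\ \hline
\end{tabular}
\end{center}

\paragraph{A two-sided gap between samples and queries}
Once any positive tolerance is required, both questions of \cite{AFL24} mentioned above have an answer. There is a $\Theta(\log m)$ gap between samples and queries, and a $\Theta(\log^3m)$ gap from the standard model. There is no tradeoff between the two resources, since one non-adaptive algorithm is optimal for both.

\paragraph{Clustering}
The distance $d(P,\mathcal S_m)$ is the optimal $m$-median cost of $P$ in Hamming space. Hence estimating this cost takes $\Omega(m\log m)$ samples even when the samples are fully visible. For comparison, the classical lower bound for learning a Euclidean clustering \cite{BLL98} is linear in the number of centers, and the upper bound of \cite{CLS25} has an extra logarithmic factor. Theorem~\ref{th:upper} uses standard tools, and its dimension reduction step is in the spirit of \cite{MMR19}. The main contribution is Theorem~\ref{th:lower}.

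\subsection*{New tools}

\paragraph{A point-line system with local tests}
We construct a space in which polynomially many lines pass through every point, and constant-size tests recognize the lines as the best clusters. It is a random Tanner code \cite{T81}, arranged so that its words can be multiplied by linear functions. The use of multiplication is inspired by algebraic multiplication codes \cite{CC88}, but the construction is elementary.

\paragraph{Hiding a communication problem}
Every input bit of a two-party problem is represented by the presence of a few random lines. Learning a typical bit takes $\Omega(\log m)$ samples, with $\Omega(\log m)$ queries in each. Reductions from communication to testing go back to \cite{BBM12}. Ours charges for information rather than for communicated bits, and this yields the two extra logarithms. We also use the passage from discrepancy to information, as in \cite{BW16}, and Fourier analysis of planted parities, as in \cite{KKS15}.

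\subsection{Open problems}

\paragraph{Dependence on the error}
Our bounds match for a fixed error, and we do not determine the dependence on it. The constant $c_0$ is very small. What is the complexity of $(\eps,100\eps)$-testing?

\paragraph{Zero tolerance}
Our hard inputs have positive distance from $\mathcal S_m$, so this paper does not change the first row of the table. How does the complexity behave when the tolerance tends to zero with $m$?

\section{Preliminaries}

Logarithms are to base $2$, and $d_{\rm var}$ is the variation distance. We use the identity $d(P,\mathcal S_m)=\min_{c^1,\dots,c^m}\E_{x\sim P}[\min_kd(x,c^k)]$, and call the strings $c^k$ \emph{centers}. Besides standard concentration inequalities, we need the following facts.

\begin{lemma}[\cite{BLR93}, see {\cite[Chapter 2]{G17}}]\label{lem:blr}
Let $f$ be a map between finite abelian groups. If $\Pr_{u,v}[f(u+v)\ne f(u)+f(v)]\le\delta<\frac16$, then $f$ differs from some homomorphism on at most a $2\delta$ fraction of its domain.
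\end{lemma}

\begin{lemma}[Symmetrization and contraction \cite{LT91}]\label{lem:contraction}
Let $j_1,\dots,j_t$ be uniform in $[n]$ and $\sigma_1,\dots,\sigma_t$ be uniform signs, all independent. For every set $\mathcal F$ of functions $[n]\to[-1,1]$,
\[\E\sup_{f\in\mathcal F}\Big(\frac1t\sum_i|f(j_i)|-\E_j|f(j)|\Big)\le2\E\sup_{f\in\mathcal F}\frac1t\sum_i\sigma_if(j_i).\]
\end{lemma}

\begin{observation}\label{obs:tv}
If $X$ is a bit and $Y$ has distribution $\mu_X$ given $X$, then $I(X;Y)\le d_{\rm var}(\mu_0,\mu_1)$.
\end{observation}
\begin{proof}
With probability $1-d_{\rm var}(\mu_0,\mu_1)$, decided independently of $X$, we can draw $Y$ from the common part of $\mu_0$ and $\mu_1$. Otherwise $Y$ carries at most one bit about $X$.
\end{proof}

\section{Overview of our proofs}

\subsection*{Non-adaptive upper bound (Theorem \ref{th:upper})}
A cluster of non-negligible mass has density $O(m/\eps)$ with respect to $P$. This implies that $O(\log m)$ random indices preserve the cost of every clustering. On these indices there are only $2^{O(m\log m)}$ choices of centers, so $O(m\log m)$ samples suffice.

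\subsection*{Adaptive lower bound (Theorem \ref{th:lower})}
We start with $\Theta(m)$ public parity equations, half owned by Alice and half by Bob. Each party privately marks some equations as \emph{active}. Deciding whether the active equations are satisfiable, or far from it, reveals $\Omega(m)$ bits of information about the marks. Satisfiability is then encoded as a clustering problem (Section~\ref{sec:equations}).

The input always contains the strings that encode \emph{all} equations, so seeing them says nothing about the marks. Every equation has a public \emph{anchor} point in the system of Section~\ref{sec:lines}. For an inactive equation we plant a few random lines through its anchor. A good clustering must spend a center on almost every planted line. Such a center can serve the strings of the equation at no additional cost, but only if the line passes through the anchor. In effect, planting deletes the equation (Section~\ref{sec:inputs}).

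There are $m^{\Omega(1)}$ choices for the lines at each anchor. A fully read sample raises the likelihood of the correct choice by only a constant factor. A sample with at most $\frac12\log m$ queries has a negligible effect. Thus an algorithm with $o(m\log^2m)$ queries learns only $o(m)$ bits about the marks (Section~\ref{sec:lower}).

\section{Quasilinear non-adaptive distance estimation}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $t=\lceil C\eps^{-2}\log(m/\eps)\rceil$ and $s=\lceil C\eps^{-2}mt\rceil$ for a large constant $C$.

\emph{Sampling strings.} Let $Q$ be a distribution over strings of length at most $t$, and let $\hat Q$ be the empirical distribution of $s$ samples. If $Q'$ gives mass $p_k$ to $c^k$ for $k\in[m]$, then Kantorovich duality gives
\[d(Q,Q')=\max_{\varphi\in[0,1]^m}\Big(\sum_kp_k\varphi_k+\E_{x\sim Q}\min_k\big(d(x,c^k)-\varphi_k\big)\Big).\]
After rounding $\varphi$ to multiples of $1/t$, at most $2^{mt}(t+1)^m$ functions can appear inside the expectation. By Hoeffding's inequality and a union bound, with probability at least $0.9$ we have $|d(Q,Q')-d(\hat Q,Q')|\le\eps/3$ for all $Q'\in\mathcal S_m$. If $n\le t$, we read $s$ samples entirely and output $d(\hat P,\mathcal P)$. From now on assume that $n>t$.

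\emph{Sampling indices.} Let $\mathcal H$ be the set of probability vectors $(p_1,\dots,p_m)$ that give a member of $\mathcal P$ when placed on distinct strings. For $Q$ over strings of any length, let $d_{\mathcal H}(Q)$ be the infimum of $d(Q,Q')$, where $Q'$ places a vector of $\mathcal H$ on $m$ strings that need not be distinct. Overwriting $\lceil\log m\rceil$ bits makes the strings distinct, so $|d_{\mathcal H}(P)-d(P,\mathcal P)|\le\eps/3$. The algorithm draws a sequence $J$ of $t$ uniform indices, queries $s$ samples at $J$, and outputs $d_{\mathcal H}$ of the empirical distribution. It remains to show that $|d_{\mathcal H}(P|_J)-d_{\mathcal H}(P)|\le\eps/3$ with probability at least $0.8$.

An \emph{assignment} is a tuple $\phi$ of non-negative functions $\phi_1,\dots,\phi_m$ on $\{0,1\}^n$ that sum to $1$, with $(\E_P\phi_k)_k\in\mathcal H$. Let $G_\phi(j)=\sum_k|\E_P[\phi_k(x)(-1)^{x_j}]|\in[0,1]$. Choosing the center bits by majority gives
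\[d_{\mathcal H}(P)=\tfrac12-\tfrac12\sup_\phi\E_{j\in[n]}G_\phi(j),\qquad d_{\mathcal H}(P|_J)=\tfrac12-\tfrac12\sup_\phi\E_{j\in J}G_\phi(j).\]
Hoeffding's inequality for one nearly optimal $\phi$ gives $d_{\mathcal H}(P|_J)\le d_{\mathcal H}(P)+\eps/3$ with probability at least $0.9$.

For the other direction let $B=3m/\eps$. For a distribution $\mu\le BP$, let $f_\mu(j)=\E_\mu(-1)^{x_j}$, and set $\Gamma=\sup_\mu(\E_{j\in J}|f_\mu(j)|-\E_{j\in[n]}|f_\mu(j)|)$. The terms of $G_\phi$ with $\E\phi_k<1/B$ sum to at most $\eps/3$. Every other term is $\E[\phi_k]\cdot|f_\mu|$ for some $\mu\le BP$. Hence it suffices to show that $\Gamma\le\eps/3$.

Let $Z_x=\frac1t\sum_i\sigma_i(-1)^{x_{j_i}}$. By Jensen's inequality, $\E_\mu Z_x\le\lambda^{-1}\ln(B\E_Pe^{\lambda Z_x})$ for every $\lambda>0$. The expectation of the right side over the signs is at most $\lambda^{-1}\ln B+\lambda/(2t)$. Lemma~\ref{lem:contraction} therefore gives $\E\Gamma\le2\sqrt{2\ln B/t}$. Changing one index changes $\Gamma$ by at most $1/t$, so McDiarmid's inequality gives $\Gamma\le\eps/3$ with probability at least $0.9$.
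\end{proof}

\section{A point-line system with local tests}\label{sec:lines}

Fix $\theta=10^{-4}$ for the rest of the paper.

\begin{definition}[Agreement and span]
Let $\Pi$ be a finite multiset of maps $Y\to\Sigma$, called \emph{tests}. The \emph{agreement} $\agr(y_0,\dots,y_r)$ is the probability that a uniform test has the same value on $y_0,\dots,y_r$. The \emph{span} of two distinct points is $\Lambda(y_0,y_1)=\{y:\agr(y_0,y_1,y)\ge\frac12-\theta\}$.
\end{definition}

\begin{lemma}\label{lem:lines}
For every $0<\eta\le\theta$ there is a finite set $\Sigma$ such that for every large $k$ there exist an $\F_2$-vector space $Y$, a family $\mathcal A$ of subspaces of a common size $D$, and a multiset $\Pi$ of at most $k^{2+o(1)}$ tests $Y\to\Sigma$, with the following properties. The asymptotics are for fixed $\eta$, and a \emph{line} is a coset of a member of $\mathcal A$.
\begin{enumerate}
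\item $k\le|Y|/D<2k$, $D=\Theta(\log^{7/3}k)$ and $|\mathcal A|=k^{\Omega(1)}$. Distinct members of $\mathcal A$ meet only in $0$.
\item For every line, at least half of the tests are constant on it.
\item For $y_0\ne y_1$ we have $\agr(y_0,y_1)\le\frac12+\eta$.
\item For $y_0\ne y_1$ we have $|\Lambda(y_0,y_1)|\le D$.
\end{enumerate}
\end{lemma}

By Items 2 and 4, the span of two distinct points of a line is exactly that line. The rest of this section proves the lemma.

\subsection{The code}

Let $q$ be a power of $2$ that is sufficiently large in terms of $\eta$, and let $W=\F_q^7$. Let $V$ be an $\F_q$-vector space whose size $\nu$ is the largest power of $q$ with $q^{14\nu^3}\le k$. Thus $\nu^3=\Theta(\log k)$. The elements of $V$ are called \emph{vertices}.

A \emph{type} is a pair $(v_0,v_1)\in V^2$. The set $E$ consists of $\nu$ \emph{edges} of every type, so $|E|=\nu^3$. A \emph{port} is a non-zero $\lambda\in\F_q^2$. For type $(v_0,v_1)$, the port $\lambda$ is \emph{located} at $\lambda_0v_0+\lambda_1v_1$. Let $E_v$ be the set of the $(q^2-1)\nu^2$ edge-port pairs located at $v$.

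\begin{observation}\label{obs:variance}
Let $S\subseteq V$ have density $s$. For a uniform type, the fraction of ports located in $S$ has mean $s$ and variance at most $s/(q+1)$.
\end{observation}
\begin{proof}
Linearly independent ports have independent uniform locations. The other pairs of ports form a $1/(q+1)$ fraction, and each has covariance at most $s$.
\end{proof}

A \emph{word} $y$ assigns an $\F_q$-linear map $y_e:\F_q^2\to W$ to every edge. A non-zero $y_e$ vanishes on at most a $1/(q+1)$ fraction of the ports. The \emph{view} of $y$ at $v$ is $y[v]=(y_e(\lambda))_{(e,\lambda)\in E_v}$. For $a\in\F_2^E$, similarly let $a[v]=(a_e)_{(e,\lambda)\in E_v}$.

Draw independent uniform \emph{binary} matrices $H_v$ with $\lfloor0.999\nu^2\rfloor$ rows and with columns indexed by $E_v$. Define
\[Y_0=\{y:H_vy[v]=0\text{ for all }v\},\qquad A=\{a\in\F_2^E:H_va[v]=0\text{ for all }v\}.\]
Then $|Y_0|\le k$ and $\dim A\ge0.001\nu^3$. A fixed word with $i$ non-zero views belongs to $Y_0$ with probability at most $2^{-i\lfloor0.999\nu^2\rfloor}$, and the same holds for $A$.

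A vertex $v$ is \emph{flat} for $y$ if $y[v]\ne0$ and all its non-zero entries are equal. A type is \emph{used} by $y$ if $y_e\ne0$ for some edge of this type.

\begin{lemma}\label{lem:code}
With probability $1-o(1)$ both of the following hold.
\begin{enumerate}
\item[(a)] Every non-zero member of $Y_0$ or of $A$ has a non-zero view at more than $(1-\eta)\nu$ vertices.
\item[(b)] Every $y\in Y_0$ with at least $0.999\nu$ flat vertices uses at least $0.99\nu^2$ types.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider the words whose non-zero views are at a given set $S$ of density $0<s\le1-\eta$. A used type has at least a $1-1/(q+1)\ge s+\eta/2$ fraction of its ports in $S$. By Observation~\ref{obs:variance} and Chebyshev's inequality, at most a $4s/(\eta^2q)$ fraction of the types are like this. Hence there are at most $|W|^{8s\nu^3/(\eta^2q)}\le2^{s\nu^3/2}$ such words, and the same bound holds for binary vectors. Writing $i=|S|$, the failure probability is at most $2\sum_{i\ge1}\nu^i2^{i\nu^2/2}2^{-0.99i\nu^2}=o(1)$.

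(b) We count the words that have at least $0.999\nu$ flat vertices and use fewer than $0.99\nu^2$ types. Fix the set of flat vertices. Call a type \emph{regular} if at least half of its ports are located at flat vertices. By Observation~\ref{obs:variance}, at most a $1/q$ fraction of the types are irregular.

Two non-zero maps $y_e,y_{e'}$ of the same regular type agree at every port with a flat location at which neither vanishes. These ports form at least a $\frac12-\frac2{q+1}>\frac1{q+1}$ fraction, so $y_e=y_{e'}$. A used regular type is thus described by one map and a subset of its $\nu$ edges. Including the choices of the flat vertices and the used types, the number of words is at most
\[2^{O(\nu^2)}\cdot2^{0.99\nu^3}\cdot|W|^{2\nu^3/q}\le2^{0.995\nu^3}.\]
Each of them belongs to $Y_0$ with probability at most $2^{-0.997\nu^3}$.
\end{proof}

\subsection{The lines and the tests}

\begin{proof}[Proof of Lemma \ref{lem:lines}]
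Fix matrices that satisfy Lemma~\ref{lem:code}. Let $X$ be the space of $\F_q$-linear maps $V\to W$, and let $D=|X|=\nu^7$. For $x\in X$ and $a\in A$, define the word $x\cdot a$ by $(x\cdot a)_e(\lambda)=a_ex(v)$, where $v$ is the location of the port. Its view at $v$ is $a[v]$ multiplied by $x(v)$, so $x\cdot a\in Y_0$. Let $X_a=\{x\cdot a:x\in X\}$.

If $x$ and $a$ are non-zero, then by (a) both $x(v)$ and $a[v]$ are non-zero for at least half of the vertices. At these vertices $a[v]$ indicates the non-zero entries of $(x\cdot a)[v]$. Hence $|X_a|=D$. Also, $x\cdot a=x'\cdot a'\ne0$ implies $a[v]=a'[v]$ at half of the vertices, and so $a=a'$ by (a).

Choose an $\F_2$-space $Z$ for which $Y=Y_0\times Z$ satisfies $k\le|Y|/D<2k$, and let $\mathcal A=\{X_a\times\{0\}:0\ne a\in A\}$. This gives Item 1.

Let $\Sigma=W\times\F_2^2$. A test consists of a vertex $v$, a vector $r\in\F_2^{E_v}$ and a linear map $\phi:Z\to\F_2^2$. It maps $(y,z)$ to $(\sum_ir_iy[v]_i,\phi(z))$. There are $\nu2^{O(\nu^2)}|Z|^2\le k^{2+o(1)}$ tests. A test is constant on the cosets of $X_a$ whenever $r$ is orthogonal to $a[v]$, which gives Item 2.

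Points with different $Z$-components have agreement at most $\frac14$. Since the tests are additive, it suffices to prove Items 3 and 4 for the points $0$ and $y$, where $0\ne y\in Y_0$, and for third points $y'\in Y_0$. Let $\mathrm{rk}(v)$ be the dimension of the $\F_2$-span of the pairs $(y[v]_i,y'[v]_i)$. By (a),
\[\agr(0,y,y')=\E_v2^{-\mathrm{rk}(v)}\le\tfrac12+\tfrac\eta2-\tfrac14\Pr_v[\mathrm{rk}(v)\ge2].\]
Taking $y'=y$ gives Item 3.

Now let $y'\in\Lambda(0,y)$. The set $G$ of vertices with $y[v]\ne0$ and $\mathrm{rk}(v)=1$ has density at least $1-4\theta-3\eta\ge0.999$. These vertices are flat for $y$, so by (b), $y$ uses a $0.99$ fraction of the types. For $v\in G$ there is a value $f(v)\in W$ such that $y'[v]_i=f(v)$ when $y[v]_i\ne0$, and $y'[v]_i=0$ otherwise. Set $f=0$ outside $G$.

Fix a non-zero $\kappa\in\F_q$. Draw a uniform type and a uniform pair of linearly independent ports $\lambda,\lambda'$. Their locations $v,v'$ are independent and uniform, and the port $\lambda+\kappa\lambda'$ is located at $v+\kappa v'$. With probability at least $0.99-0.003-3/(q+1)\ge0.98$, all three locations are in $G$ and the type has an edge $e$ with $y_e$ non-zero at all three ports. In this case the linearity of $y'_e$ gives
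\[f(v+\kappa v')=f(v)+\kappa f(v').\]
By Lemma~\ref{lem:blr} with $\kappa=1$, $f$ differs from an additive map $x$ on at most a $0.04$ fraction of $V$. For every $\kappa\neq0$, we then have $x(\kappa v')=\kappa x(v')$ with probability at least $0.98-0.12>\frac12$. The solutions $v'$ form a subgroup, so the identity always holds and $x\in X$.

Finally, two members of $\Lambda(0,y)$ that yield the same $x$ have equal views at a fraction of at least $1-0.002-0.08$ of the vertices. By (a) they are equal. Hence $|\Lambda(0,y)|\le|X|=D$.
\end{proof}

\section{Equations split between two parties}\label{sec:equations}

Let $N$ be a large multiple of $3$, and let $M=20N$ and $p=0.026$. There are $N$ variables $z_u\in\{\pm1\}$, in three classes of equal size. The random system $\Phi$ has $2M$ independent equations. Equation $j$ has a set $e_j$ containing a uniform variable from each class, and a uniform sign $b_j$. It states that $\chi_j(z):=b_j\prod_{u\in e_j}z_u$ equals $1$. Alice owns the first $M$ equations and Bob owns the rest.

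\begin{definition}[Marks]
A vector $\tau=(\tau^A,\tau^B)\in\{0,1\}^{2M}$ defines the set $T=\{j:\tau_j=1\}$ of \emph{active} equations. In the \emph{no-case} the bits $\tau_j$ are independent, with $\Pr[\tau_j=1]=p$. In the \emph{yes-case} we first draw a uniform $z$, and then draw the bits independently with $\Pr[\tau_j=1]=p(1+\chi_j(z))$.
\end{definition}

\begin{lemma}\label{lem:typical}
There are absolute constants $C_0$ and $0<\gamma<1$ such that in either case, with probability at least $0.99$ over $\Phi$ and $\tau$, the following hold. The degrees of the variables in $\Phi$ satisfy $\sum_u\deg(u)^2\le C_0N$, and $|T|=1.04N\pm N^{2/3}$. In the yes-case $T$ is satisfiable, and in the no-case every assignment violates at least $\gamma N$ equations of $T$.
\end{lemma}
\begin{proof}
The first bound is Markov's inequality. Averaged over the signs, $|T|$ is binomial with mean $2pM=1.04N$ in both cases. In the yes-case $z$ satisfies $T$. In the no-case, given $T$ with $|T|\ge1.03N$, a fixed assignment violates each active equation independently with probability $\frac12$. For a small $\gamma$, it violates fewer than $\gamma N$ of them with probability at most $2^{-1.01N}$. A union bound completes the proof.
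\end{proof}

\subsection{The information needed to tell the cases apart}

In this subsection, expectations and norms without a subscript refer to the no-case.

\begin{lemma}\label{lem:correlation}
There is an absolute constant $\gamma'>0$ such that with probability $1-o(1)$ over $\Phi$, all functions $f(\tau^A)$ and $g(\tau^B)$ satisfy $|\E_\yes[fg]-\E[f]\E[g]|\le2^{-\gamma'N}\|f\|_2\|g\|_2$.
\end{lemma}
\begin{proof}
For a set $S$ of equations, let $\partial S$ be the set of variables that occur in it an odd number of times. We need two properties of $\Phi$.

First, a fixed set of $i$ equations has $\partial S=\emptyset$ with probability at most $(3i/N)^{3i/2}$, because its variables must pair up in each class. For a small constant $\gamma_0>0$ we have $\sum_{1\le i\le\gamma_0N}\binom{40N}{i}(3i/N)^{3i/2}=o(1)$. So with probability $1-o(1)$, every non-empty $S$ with $\partial S=\emptyset$ has $|S|>\gamma_0N$.

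Second, let $\kappa'=0.0275$, so that $\kappa'M=0.55N$. For a set $U$ of variables, sum over the sets of Alice's equations to define
\[\lambda^A_U=\sum_{S:\,\partial S=U}\kappa'^{|S|}=\E_z\Big[\prod_{u\in U}z_u\prod_{j\le M}\Big(1+\kappa'\prod_{u\in e_j}z_u\Big)\Big].\]
The product over $j$ is positive, so $\lambda_U^A\le\lambda_\emptyset^A$. Let $\beta_i$ be the average of $z$ over class $i$. Then
\[\E_\Phi\lambda^A_\emptyset=\E_z(1+\kappa'\beta_1\beta_2\beta_3)^M\le\prod_{i=1}^3\E_z\exp\big(\tfrac N3\cdot0.55|\beta_i|^3\big)\le N^3.\]
The last step uses the entropy bound $\Pr[\beta_i=\beta]\le\exp(-\frac N3(\frac{\beta^2}2+\frac{\beta^4}{12}))$, together with $0.55|\beta|^3\le\frac{\beta^2}2+\frac{\beta^4}{12}$ on $[-1,1]$. So with probability $1-o(1)$, all $\lambda_U^A$ and all the analogous $\lambda^B_U$ are at most $N^4$.

Let $\kappa=p/(1-p)<\kappa'$. Set $\psi_j=1$ if $\tau_j=1$, and $\psi_j=-\kappa$ otherwise. The functions $\kappa^{-|S|/2}\prod_{j\in S}\psi_j$ form an orthonormal basis. Denote the coefficients in this basis by $\hat f,\hat g$. The likelihood ratio of the yes-case to the no-case is
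\[\E_z\prod_j(1+\chi_j(z)\psi_j)=\sum_{S:\,\partial S=\emptyset}\ \prod_{j\in S}b_j\psi_j.\]
The empty set contributes $\E[f]\E[g]$ to $\E_\yes[fg]$. Every other term is a union $S_A\cup S_B$ of size greater than $\gamma_0N$, with $\partial S_A=\partial S_B$. Their total is at most
\[\Big(\frac\kappa{\kappa'}\Big)^{\gamma_0N/2}\sum_U\Big(\sum_{\partial S_A=U}\kappa'^{|S_A|/2}|\hat f(S_A)|\Big)\Big(\sum_{\partial S_B=U}\kappa'^{|S_B|/2}|\hat g(S_B)|\Big)\le\Big(\frac\kappa{\kappa'}\Big)^{\gamma_0N/2}N^4\|f\|_2\|g\|_2\]
in absolute value, by Cauchy--Schwarz in the inner sums and then in $U$.
\end{proof}

\begin{lemma}\label{lem:information}
Fix $\Phi$ as in Lemma~\ref{lem:correlation}. Let $\rho$ be a finite random variable such that, for each of its values, the probability given $\tau$ is a function of $\tau^A$ times a function of $\tau^B$. Then the variation distance between the distributions of $\rho$ in the two cases is at most $4I_\no(\tau;\rho)/(\gamma'N)+o(1)$.
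\end{lemma}
\begin{proof}
Write $\Pr[\rho\mid\tau]=\Pr_\no[\rho]f_\rho(\tau^A)g_\rho(\tau^B)$, with non-negative $f_\rho,g_\rho$ of expectation $1$. Let $h_\rho=\E[f_\rho\log f_\rho]+\E[g_\rho\log g_\rho]\ge0$. The no-case average of $h_\rho$ is $I_\no(\tau;\rho)$.

Replace by $0$ the values of $f_\rho$ and $g_\rho$ that exceed $2^{\gamma'N/4}$. Since $x\log x\ge-1$, the two expectations together decrease by at most $4(h_\rho+2)/(\gamma'N)$. Applying Lemma~\ref{lem:correlation} to the truncated functions gives
\[\frac{\Pr_\yes[\rho]}{\Pr_\no[\rho]}=\E_\yes[f_\rho g_\rho]\ge1-\frac{4(h_\rho+2)}{\gamma'N}-2^{-\gamma'N/2}.\]
The variation distance is the no-case average of $\max\{0,1-\Pr_\yes[\rho]/\Pr_\no[\rho]\}$.
\end{proof}

\subsection{From equations to clustering}

Let $O=\F_2^{\lceil\log N\rceil}\sqcup\{1,2,3\}$ be a set of weighted coordinates. The first part has equal weights that sum to $1$, and the last three coordinates have weight $1$ each. Inner products and norms on $\mathbb R^O$ use these weights. Give every variable $u$ a distinct $\pm1$-valued character $h_u$ of the first part. An \emph{outer center} is a vector $c\in[-1,1]^O$. Writing $\hat c(u)=\langle h_u,c\rangle$, we have $\sum_u\hat c(u)^2\le1$.

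\begin{definition}[Atoms]
An atom $a$ has a vector $g_a\in\mathbb R^O$ and the \emph{outer loss} $\ell(a,c)=\|g_a\|_1-\langle g_a,c\rangle$.
\begin{itemize}
\item A variable $u$ of class $i$ has one atom, with $\langle g_a,c\rangle=\hat c(u)+\sum_{i'\ne i}c(i')$.
\item An equation $j$ on $u_1,u_2,u_3$ has four atoms, one for each $s\in\{\pm1\}^3$ with $s_1s_2s_3=b_j$, with $\langle g_a,c\rangle=\sum_i\big((10+s_i)\hat c(u_i)+s_ic(i)\big)$.
\end{itemize}
\end{definition}

The atom of $s$ represents the clause ``$z_{u_i}=s_i$ for some $i$''. An equation holds if and only if its four clauses hold. Let $\sigma(s)=s_1+s_2+s_3$, which sums to $0$ over the four atoms. The pair $(h_{u_1}h_{u_2},h_{u_1}h_{u_3})$ is uniform over $\{\pm1\}^2$, which gives $\|g_a\|_1=18+\sigma(s)/2$. Thus these four norms sum to $72$. Every outer loss lies in $[0,40]$, and every atom has an outer center with loss $0$.

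Give weight $1$ to the atoms of equations, and weight $w_0$ to the atoms of variables. Let $\opt_r(T)$ be the least total weighted loss of the atoms of the variables and of the equations in $T$, when each atom uses the best of at most $r$ outer centers.

\begin{lemma}\label{lem:outer}
There are absolute constants $\xi,w_0>0$ for which the following holds under the conclusions of Lemma~\ref{lem:typical}. In the yes-case $\opt_N(T)\le28|T|$. This loss is achieved with one $\pm1$-valued center per variable, where every atom uses the center of one of its variables. In the no-case $\opt_{(1+\xi)N}(T)\ge28|T|+\gamma N/2$.
\end{lemma}
\begin{proof}
Let $z$ satisfy $T$. The center of a variable $u$ of class $i$ is $h_u$ on the first part, $z_u$ at $i$, and $1$ at the other two coordinates. The atom of $u$ has loss $0$. A clause has inner product $10+\sigma(s)+s_iz_{u_i}$ with the center of $u_i$, which is $11+\sigma(s)$ for some $i$. Every equation in $T$ therefore loses $72-44=28$.

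For the no-case let $\xi$ be small and $w_0=60/\xi^2$. We may assume that the total loss is at most $60N$. Then all but $\xi N$ variables $u$ have a center $c^u$ with loss at most $\xi$. Such a center has $\hat c^u(u)\ge1-\xi$, so $|\hat c^u(u')|\le\sqrt{2\xi}$ for $u'\ne u$. In particular these centers are distinct, and at most $2\xi N$ other centers remain. Each of those has $|\hat c(u)|>0.1$ for at most $100$ variables $u$. Call a variable \emph{spoiled} if it is one of these or if it has no $c^u$. There are at most $201\xi N$ spoiled variables, and by Cauchy--Schwarz they meet $O(\sqrt\xi N)$ equations.

For an unspoiled $u$ of class $i$, let $z_u$ be the sign of $c^u(i)$. Break ties and set the other variables arbitrarily. Consider a clause without spoiled variables. Its inner product with $c^{u_i}$ is at most $10+\sigma(s)+s_ic^{u_i}(i)+O(\sqrt\xi)$. With any other center it is at most $3.3+3<10+\sigma(s)$. So the best inner product is at most $11+\sigma(s)+O(\sqrt\xi)$, and at most $10+\sigma(s)+O(\sqrt\xi)$ if $z$ violates the clause. The total loss is therefore at least $28|T|+\gamma N-O(\sqrt\xi N)$.
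\end{proof}

\section{The hard inputs}\label{sec:inputs}

Let $K=120/\theta$ and $\delta=\theta\xi/400$. Let $\eta$ be a sufficiently small absolute constant, fixed at the end of this section. In this section the constants in $O(\cdot)$ do not depend on $\eta$, and $o(\cdot)$ refers to $m\to\infty$ with $\eta$ fixed.

Given $m$, let $N$ be the largest multiple of $3$ with $8(1-p)M+N+5N^{2/3}\le m$. Apply Lemma~\ref{lem:lines} with $\eta$ and $k=\lceil M/\eta\rceil$. Form $R=\lfloor|\mathcal A|/4\rfloor=m^{\Omega(1)}$ disjoint quadruples of members of $\mathcal A$, called \emph{options}.

Draw $\Phi$ and $\tau$ as in Section~\ref{sec:equations}. Every equation and every variable receives an independent uniform \emph{anchor} in $Y$, which is also the anchor of its atoms. Every equation $j$ also receives an independent uniform option $\omega_j$. If $j$ is inactive, then the four lines through its anchor in the directions of $\omega_j$ are \emph{planted}. Let $N_L=4(2M-|T|)$ be the number of planted lines, counted with multiplicity. Under Lemma~\ref{lem:typical} we have $0\le m-N_L-N=o(N)$.

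\subsection{Origins and strings}

A sample is drawn by choosing an \emph{origin} and then a string. An origin is a point of $Y$, an atom, or the symbol $\star$.

\begin{definition}[Weights of origins]
The total weight is $m/\eta$, and it is divided into three parts.
\begin{itemize}
\item \emph{Alice's part} has weight $M$ on $\star$, and weight $\eta M$ spread evenly over $Y$. Each of her active equations adds weight $4$ to $\star$. Each of her planted lines adds weight $1/(D-1)$ to each of its points other than its anchor.
\item \emph{Bob's part} is defined in the same way from his equations.
\item The \emph{public part} gives every atom $\delta$ times its weight from Section~\ref{sec:equations}. This includes the atoms of inactive equations. The remaining weight goes to $\star$.
\end{itemize}
\end{definition}

Each of the two private parts has total weight $(5+\eta)M$, and the public part does not depend on $\tau$ or $\omega$.

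Let $I=(\Pi\times\Sigma)\sqcup O$, where the coordinates of $\Pi\times\Sigma$ have weight $1/|\Pi|$. The total weight of $I$ is $w_I=|\Sigma|+4$. Every origin $o$ has a \emph{profile} $\Gamma_o\in[-K,K]^I$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Origin & at $(\pi,b)$ with $b=\pi(y)$ & at $(\pi,b)$ with $b\ne\pi(y)$ & on $O$\\ \hline
the point $y$ & $1/2$ & $-1$ & $0$\\ \hline
an atom $a$ with anchor $y$ & $0$ & $-K$ & $2g_a$\\ \hline
\end{tabular}
\end{center}
The profile of $\star$ is $0$.

Let $n\ge m^3/2$, and split $[n]$ into blocks indexed by $I$, with sizes proportional to the weights. Since $|I|\le m^{2+o(1)}$, rounding the sizes affects distances by only $o(1)$. Given the origin $o$, the bits of the string are independent, and those of block $i$ have mean $\frac12+\Gamma_o(i)/(4K)\in[\frac14,\frac34]$. This defines the input $P$.

Represent a center by the vector $c\in[0,1]^I$ of the fractions of ones in its blocks. Define
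\[\hit(y,c)=\E_\pi c(\pi,\pi(y)),\qquad\miss(y,c)=\E_\pi\sum_{b\ne\pi(y)}c(\pi,b).\]
Let $\loss(\star,c)=0$. For a point $y$, and for an atom $a$ with anchor $\alpha$, let
\[\loss(y,c)=\tfrac14-\tfrac12\hit(y,c)+\miss(y,c),\qquad\loss(a,c)=K\,\miss(\alpha,c)+\ell(a,2c|_O-1).\]
Block $i$ disagrees with the center on an expected fraction of $\frac12+\frac{\Gamma_o(i)}{4K}-\frac{\Gamma_o(i)c(i)}{2K}$ of its bits. Summing over the blocks gives
\begin{equation}\label{eq:distance}
\E[d(x,c)\mid o]=\beta_o+\frac{\loss(o,c)}{2Kw_I}\pm o(1).
\end{equation}
Here $\beta_o$ does not depend on $c$. It is the same for all points, and for atoms it is a fixed affine function of $\|g_a\|_1$. So under Lemma~\ref{lem:typical}, the average of $\beta_o$ over the origins is $\beta^*\pm o(1)$, where $\beta^*$ depends only on $m$.

\subsection{The distance gap}

\begin{lemma}\label{lem:yes}
In the yes-case, with probability at least $0.99$, there are $m$ centers and a fractional assignment of the origins to them, in which every center receives weight exactly $1/\eta$ and the total weighted loss is at most $28\delta|T|+O(\eta N)$.
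\end{lemma}
\begin{proof}
For every planted line $L$, take a center with $c(\pi,b)=1$ if $\pi$ equals $b$ on all of $L$, and $c(\pi,b)=0$ otherwise. Every $y\in L$ has $\miss(y,c)=0$ and $\hit(y,c)\ge\frac12$, so its loss is at most $0$. Match the four lines of an inactive equation with its four atoms, and choose the $O$-part of each center to give its atom outer loss $0$. The anchor lies on $L$, so the loss of this atom is $0$.

Take $N$ more centers that vanish on $\Pi\times\Sigma$, with $O$-parts given by Lemma~\ref{lem:outer}. They serve the other atoms at a total loss of at most $28\delta|T|$. Add all-zero centers to reach $m$ centers.

The center of a line has received weight $1+\delta$, and the center of a variable $u$ has received $O(1+\deg(u))$. The total excess over $1/\eta$ is at most $\eta$ times the sum of the squared weights, which is $O(\eta N)$. Use this excess, the evenly spread weight on $Y$, and the weight of $\star$ to fill all centers to exactly $1/\eta$. All our centers have $\hit+\miss\le1$, so every loss is $O(1)$, and this step adds $O(\eta N)$.
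\end{proof}

\begin{lemma}\label{lem:no}
In the no-case, with probability at least $0.97$, for every $m$ centers the total weighted loss is at least $28\delta|T|+\delta\gamma N/2-O(\eta N)$, even if every origin uses its best center.
\end{lemma}
\begin{proof}
Besides Lemma~\ref{lem:typical}, we use three properties of the planted lines.
\begin{enumerate}
\item[(i)] Every span meets at most $64\eta D$ planted lines. Indeed, a line through a uniform anchor meets a fixed span with probability at most $D^2/|Y|\le D/k$. So at most $8\eta D$ equations are expected to have such a line. Chernoff's bound and a union bound over the at most $|Y|^2$ spans give the claim with probability $1-o(1)$, because $D=\omega(\log|Y|)$.
\item[(ii)] All but $o(N)$ planted lines are distinct. The expected number of coinciding pairs is at most $(8M)^2/(Rk)=o(N)$, so this has probability $1-o(1)$.
\item[(iii)] Call an atom of a variable or of an active equation \emph{lucky} if its anchor lies on a planted line. Each is lucky with probability at most $8M/k\le8\eta$. So with probability at least $0.99$ there are $O(\eta N)$ lucky atoms.
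\end{enumerate}

\emph{What one center can do.} At a coordinate $(\pi,b)$, the profiles of two points have a positive sum only if $\pi$ maps both to $b$, and the sum is then $1$. For three points the sum is positive only if $\pi$ maps all three to $b$, and it is then $\frac32$. Hence for all points $y_0,y_1,y_2$,
\begin{align}
\loss(y_0,c)+\loss(y_1,c)&\ge\tfrac12-\E_\pi\big[c(\pi,\pi(y_0))\cdot1_{\pi(y_0)=\pi(y_1)}\big],\label{eq:two}\\
\loss(y_0,c)+\loss(y_1,c)+\loss(y_2,c)&\ge\tfrac34-\tfrac32\agr(y_0,y_1,y_2).\label{eq:three}
\end{align}
Say that $c$ \emph{covers} $y$ if $\loss(y,c)\le\theta/3$. If $c$ covers distinct points $y_0,y_1$, then by \eqref{eq:three} it covers only points of $\Lambda(y_0,y_1)$. Every single point also lies in a span. So by (i), the points covered by one center meet at most $64\eta D$ planted lines, and every point has planted weight $O(\eta)$.

\emph{The loss of the points.} By \eqref{eq:two} and Item 3 of Lemma~\ref{lem:lines}, a center gives a loss below $-\eta/2$ to at most one point. The loss of a point is always at least $-\frac14$. Let $\Xi$ be the planted weight of the points that no center covers. It follows that the total loss of all points is at least $\theta\Xi/3-O(\eta N)$. Atoms have non-negative losses. If $\Xi\ge\xi N/2$ then we are done, since $\theta\xi N/6\ge60\delta N$. Assume from now on that $\Xi<\xi N/2$.

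\emph{Most centers are occupied by lines.} Call a center \emph{busy} with a planted line $L$ if it covers two points of $L$. All points that it covers then lie on $L$, so it is not busy with a different line. If no center is busy with $L$, then every center covers at most one point of $L$. By (i), the covered weight of all such lines is at most $m\cdot64\eta D/(D-1)=O(\eta N)$. Every planted line has weight $1$, so there are at most $\Xi+O(\eta N)$ such lines. By (ii), the number of centers that are not busy is at most
\[m-N_L+\Xi+O(\eta N)\le(1+\xi/2+O(\eta))N.\]

\emph{Busy centers do not help the active equations.} Let $c$ cover distinct points $y_0,y_1$ of a planted line $L$, and let $\alpha\in Y$. The expectation in \eqref{eq:two} is at most $\agr(y_0,y_1,\alpha)+\miss(\alpha,c)$. So $\miss(\alpha,c)\le\theta/3$ implies $\alpha\in\Lambda(y_0,y_1)=L$. Consequently, an atom of a variable or of an active equation that is not lucky has loss at least $K\theta/3=40$ with every busy center. This is at least its outer loss with any outer center.

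Take the $O$-parts of the centers that are not busy, an optimal outer center for every lucky atom, and one arbitrary outer center. For small $\eta$ these are at most $(1+\xi)N$ outer centers. No atom of a variable or of an active equation does worse with them than with the given centers. So the atoms lose at least $\delta\cdot\opt_{(1+\xi)N}(T)$, and Lemma~\ref{lem:outer} completes the proof.
\end{proof}

\begin{lemma}\label{lem:gap}
For a sufficiently small $\eta$ there is a constant $\Delta>0$ such that for every large $m$ there is $v\in[\frac15,1]$ with the following property. For every $n\ge m^3/2$, with probability at least $0.95$, we have $d(P,\mathcal U_m)\le v$ in the yes-case and $d(P,\mathcal S_m)\ge v+\Delta$ in the no-case.
\end{lemma}
\begin{proof}
In the yes-case, make the centers of Lemma~\ref{lem:yes} distinct by overwriting $\lceil\log m\rceil$ bits. The assignment is then a coupling of $P$ with a member of $\mathcal U_m$, whose cost is given by \eqref{eq:distance} up to $o(1)$.

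In the no-case, fix any $m$ centers. Given the origin, the bits of $x$ are independent, so the sub-Gaussian maximal inequality gives
\[\E\big[\min_rd(x,c^r)\mid o\big]\ge\min_r\E[d(x,c^r)\mid o]-\sqrt{\ln m/(2n)}.\]
Hence \eqref{eq:distance} and Lemma~\ref{lem:no} bound $d(P,\mathcal S_m)$ from below. The two bounds differ by
\[\frac{\eta}{2Kw_Im}\big(\delta\gamma N/2-O(\eta N)\big)-o(1).\]
Fix $\eta$ so small that this is at least a positive constant. The last display but one also shows that both distances are at least $\frac14-o(1)$, since all bits have means in $[\frac14,\frac34]$. This gives $v\ge\frac15$.
\end{proof}

\section{Superlinear lower bound for adaptive tolerant tests}\label{sec:lower}

The constant $\eta$ is now fixed. Let $t=\lfloor\frac12\log m\rfloor$. An algorithm is \emph{$\mu$-light} if it always queries at most $m^{4/3}$ samples, and makes more than $t$ queries in at most $\mu m\log m$ of them.

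Fix $\Phi$, the anchors, and the coins of the algorithm. Index the samples in the order in which they are first queried. For every sample, also fix which of the three parts it comes from, and fix the samples of the public part entirely. None of these choices for the samples depends on $\tau$ or $\omega$. What remains is a deterministic algorithm with at most $m^{4/3}$ independent samples from the private parts.

We regard such a sample as a pair of an origin and a string. When the algorithm makes its $(t+1)$-st query in a sample, we \emph{reveal} the whole pair. The \emph{run} $\rho$ is the sequence of all answers and revealed pairs. It confines every sample to a \emph{cell}, which is either a single pair, or a \emph{coarse} cell defined by at most $t$ bits of the string. The sample tuples that produce a run form the product of its cells, and these products partition the space of all sample tuples.

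In particular, the probability of a run is the product of the probabilities of its cells. Averaging over the independent options of the two parties shows that $\rho$ satisfies the assumption of Lemma~\ref{lem:information}.

\begin{lemma}\label{lem:hiding}
For a $\mu$-light algorithm with $\mu\le1$, $I_\no(\tau;\rho)\le O(\sqrt\mu N)+o(N)$.
\end{lemma}
\begin{proof}
We work in the no-case. The pairs $(\tau_j,\omega_j)$ are independent, so the chain rule gives
\begin{equation}\label{eq:chain}
I(\tau;\rho)\le\sum_jI(\tau_j;\rho\mid\tau_{-j},\omega_{-j}).
\end{equation}

\emph{One equation.} Fix $j$, say of Alice, and fix $\tau_{-j}$ and $\omega_{-j}$. Let $Q_0$ be the distribution of a sample from her part when $j$ is active. Let $Q_i$ be this distribution when $j$ is inactive with option $i\in[R]$. Then
\[Q_i=Q_0+w(\sigma_i-\sigma_\star),\qquad w=\frac4{(5+\eta)M},\qquad Q_0\ge\sigma_\star/6.\]
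Here $\sigma_\star$ is the distribution of a sample with origin $\star$, and $\sigma_i$ is that of a sample whose origin is uniform in the set $Y_i$ of the $4(D-1)$ points planted by option $i$. The sets $Y_i$ are disjoint, by Item 1 of Lemma~\ref{lem:lines}. The string of $\star$ is uniform, so $Q_0(C)\ge2^{-t}/6$ for every coarse cell $C$.

For $i,i'\in[R]$ define the non-negative measure
\[B_{i,i'}=Q_i+Q_{i'}-Q_0+6w^2(2^t\sigma_i+\sigma_\star).\]
Its total mass is $1+O(m^{-3/2})$. For every cell $C$,
\[\frac{Q_i(C)Q_{i'}(C)}{Q_0(C)}\le Q_i(C)+Q_{i'}(C)-Q_0(C)+w^2\,\frac{\sigma_i(C)\sigma_{i'}(C)+\sigma_\star(C)^2}{Q_0(C)}.\]
This is at most $B_{i,i'}(C)$ if $C$ is coarse or if $\sigma_i(C)\sigma_{i'}(C)=0$. The only other case is that $i=i'$ and $C$ is a single pair with origin $y\in Y_i$. There, with $r_i(y)=Q_i(y)/Q_0(y)$ the ratio of the probabilities of the origin $y$, we have
\[Q_i(C)^2/Q_0(C)=r_i(y)Q_i(C)\le r_i(y)B_{i,i}(C).\]

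Define the \emph{load} of option $i$ in a run as the sum of $\ln r_i(y)$ over Alice's revealed samples with origin $y\in Y_i$. Let $\mathcal R_i$ be the distribution of the run under $Q_i$, for $0\le i\le R$. For $i\ge1$, let $\mathcal R'_i$ be the restriction of $\mathcal R_i$ to the runs in which option $i$ has load at most $\frac12\ln R$. Multiply the cell inequalities over Alice's samples, multiply by the probabilities of Bob's cells, and sum over the runs. Since the runs partition the sample tuples into products,
\[\sum_\rho\frac{\mathcal R'_i(\rho)\mathcal R'_{i'}(\rho)}{\mathcal R_0(\rho)}\le\big(1+O(m^{-3/2})\big)^{m^{4/3}}\cdot\begin{cases}1&i\ne i',\\\sqrt R&i=i'.\end{cases}\]

Let $\mathcal R'=\frac1R\sum_{i\ge1}\mathcal R'_i$, and write its total mass as $1-\eps_j$. The last bound gives $\sum_\rho\mathcal R'(\rho)^2/\mathcal R_0(\rho)\le1+o(1)$, and hence
\[\sum_\rho\frac{(\mathcal R'(\rho)-\mathcal R_0(\rho))^2}{\mathcal R_0(\rho)}\le2\eps_j+o(1).\]
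By Cauchy--Schwarz, $\frac1R\sum_{i\ge1}\mathcal R_i$ and $\mathcal R_0$ have variation distance $O(\sqrt{\eps_j})+o(1)$. By Observation~\ref{obs:tv}, the $j$-th term of \eqref{eq:chain} is therefore $O(\sqrt{\E\eps_j})+o(1)$. Here $\E\eps_j$ is the probability that the load of $\omega_j$ exceeds $\frac12\ln R$, given that $j$ is inactive. All $o(1)$ terms are uniform in $j$ and in the conditioning.

\emph{Summing the loads.} Consider a revealed sample with origin $y\in Y$, and suppose that exactly $h\ge1$ inactive equations of its owner put weight on $y$. The weight of $y$ in that part is $\eta M/|Y|+h/(D-1)$. Let $b=|Y|/(\eta M(D-1))$, and note that $b=O(1)$ because $|Y|/D<2k$. The total contribution of the sample to the loads of these equations is
\[h\ln\frac{1+hb}{1+(h-1)b}\le\max\{\ln(1+b),2\}=O(1).\]
So in every run the loads of all inactive equations sum to $O(\mu m\log m)$. Since $\ln R=\Omega(\log m)$, only $O(\mu m)$ of them exceed $\frac12\ln R$. Hence $(1-p)\sum_j\E\eps_j=O(\mu N)$. Substituting in \eqref{eq:chain} and applying Cauchy--Schwarz proves the lemma.
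\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Fix a sufficiently small constant $\mu>0$. By Lemmas~\ref{lem:information} and~\ref{lem:hiding}, the acceptance probabilities of a $\mu$-light algorithm in the two cases differ by at most $0.1$. This holds for every fixing above in which $\Phi$ satisfies Lemma~\ref{lem:correlation}. Averaging over the fixings, the overall difference is at most $0.1+o(1)$.

Take $v$ and $\Delta$ from Lemma~\ref{lem:gap}. Construct $P$ on $n'=\lfloor\eps n/v\rfloor$ bits, so that $m^3/2\le n'\le n$, and append $n-n'$ zeros to every string. These zeros give the algorithm no information. With probability at least $0.95$, in the yes-case
\[d(P,\mathcal P)\le d(P,\mathcal U_m)\le vn'/n\le\eps,\]
and in the no-case
\[d(P,\mathcal P)\ge d(P,\mathcal S_m)\ge(v+\Delta)n'/n>(1+\Delta/2)\eps.\]
So the acceptance probabilities of an $(\eps,(1+\Delta/2)\eps)$-test in the two cases differ by at least $2\cdot0.95\cdot\frac23-1>\frac14$. Such a test cannot be $\mu$-light.

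An algorithm with at most $\mu m\log m$ samples is $\mu$-light. So is an algorithm with at most $\frac12\mu m\log^2m$ queries. The theorem follows with $c_0=\min\{\Delta/2,\mu/2\}$.
\end{proof}

\end{document}
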